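\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\JJ}{\mathbb J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\se}{{\sf e}}
\newcommand{\sE}{{\sf E}}
\newcommand{\sD}{{\sf D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A fluid-filled rigid body with arbitrary wall friction]{On the long-time behavior of a fluid-filled rigid body with arbitrary wall friction}
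\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the free motion of a rigid body with a Lipschitz cavity full of viscous incompressible fluid, under Navier conditions with an arbitrary bounded friction coefficient $\zeta\ge0$. We show that all Leray--Hopf solutions converge exponentially to equilibria if and only if $\zeta\not\equiv0$ or the cavity is not a solid of revolution.

In a frictionless, non-spherical solid of revolution, every solution converges to an equilibrium or to a periodic orbit. Periodic orbits exist for exactly two families of mass distributions. If the axis of the cavity is not a principal axis of inertia, the energy is within $O(t^{-1/3})$ of its limit, and this exponent is optimal.
\end{abstract}

\maketitle

\section{Introduction and formulation of the problem}

This paper concerns the free motion of a rigid body whose cavity is full of viscous incompressible fluid. The fluid slips along the wall according to Navier's law, with friction coefficient $\zeta$. We describe the motion at large times for every $\zeta\ge0$, every Lipschitz cavity and every mass distribution.

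For a fluid that adheres to the wall, Zhukovskii \cite{Zh} predicted that the motion ends in a \emph{permanent rotation}, in which body and fluid turn together about a principal axis of inertia. Disser, Galdi, Mazzone and Zunino \cite{DGMZ} proved this for Leray--Hopf solutions and most mass distributions. Convergence at an exponential rate, for all mass distributions, is shown in \cite{Ga,MPS1}; see \cite{CDM} for a heavy body.

The closest earlier result is due to Mazzone, Pr\"uss and Simonett \cite[Theorem~5.3]{MPS}. For a cavity of class $C^3$ and a constant $\zeta>0$, they prove exponential convergence of weak solutions in $H^{2\alpha}_q$, with $\alpha<1$ and $q<6$. They leave the case $\zeta=0$ aside, and point out that the dissipation then fails to control the velocity in a solid of revolution. For a container at rest this degeneracy is harmless: solutions converge exponentially to a rigid rotation \cite{KLLNT}. Its effect in containers with prescribed precession is discussed in \cite{GLLN}. We know of no earlier convergence theorem for the frictionless free body.

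Our results apply to all Leray--Hopf solutions and may be summarized as follows.
\begin{itemize}
\item All solutions converge to equilibria at an exponential rate \emph{if and only if} $\zeta\not\equiv0$ or the cavity is not a solid of revolution (Theorem~\ref{th:iff}). Convergence holds in $H^1_2$. For $C^3$ cavities and constant $\zeta$ it holds in $H^2_q$ for every $q<\infty$.
\item In a frictionless, non-spherical solid of revolution, each solution converges to one equilibrium or to one periodic orbit (Theorem~\ref{th:main}). Periodic orbits exist in exactly two situations: the plane orthogonal to the axis is an eigenspace of the inertia tensor, or the axial moment of inertia of the fluid is a double eigenvalue of that tensor.
\item In a frictionless spherical cavity, each solution approaches an explicit motion exponentially fast (Theorem~\ref{th:main}).
\item If the axis of a frictionless solid of revolution is not a principal axis, the energy exceeds its limit by $O(t^{-1/3})$. This exponent is attained (Theorem~\ref{th:rate}).
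\end{itemize}
We give no general rate when the axis is principal, and we do not determine which limit a given solution selects.

The proof of convergence does not use the spectral analysis of \cite{Ga,MPS1,MPS}. Up to errors controlled by the dissipation, the rigid part of the motion solves a polynomial ODE together with a polynomial constraint. We show that the dissipation controls all derivatives of the constraint along this ODE, in the spirit of the observability rank condition of control theory. This leads to inequalities of \L ojasiewicz type, which we use in the usual way (cf.\ \cite{Si}). Some of the undamped motions that we meet satisfy the classical invariant relation of Hess, see \cite{Sr} for gyrostats. Related precessions are known for ideal fluids in ellipsoids \cite{Ol}.

The paper is organized as follows. Section~\ref{se:energy} classifies the motions that dissipate no energy. Section~\ref{se:weak} treats weak solutions and their eventual regularity, and Section~\ref{se:est} contains the estimates by the dissipation. Convergence is proved in Section~\ref{se:long}, and rates are studied in Section~\ref{se:rates}.

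\medskip
In a frame attached to the body, the equations of motion are
\begin{equation}\label{problem}
\begin{aligned}
\partial_tv+v\cdot\nabla v+\dot\omega\times x+2\omega\times v-\nu\Delta v+\nabla\pi=0,\quad {\rm div}\,v&=0&&\text{in }\Omega,\\
(v|n)=0,\quad 2\nu P_\Gamma(D(v)n)+\zeta v&=0&&\text{on }\Gamma,\\
\dot M=M\times\omega,\qquad M:=\II\omega+\textstyle\int_\Omega x\times v\,dx&.
\end{aligned}
\end{equation}
Here $\Omega\subset\R^3$ is a bounded Lipschitz domain with boundary $\Gamma$, outer normal $n$ and tangential projection $P_\Gamma$. We assume $\nu>0$ and $0\le\zeta\in L_\infty(\Gamma)$. The fluid has density one, relative velocity $v$ and pressure $\pi$, and $D(v)$ is the symmetric gradient. The body has angular velocity $\omega$, and $\II$ is the inertia tensor of the whole system about its center of mass. In the notation of \cite{MPS}, $M$ is $\II{\sf a}$ and our $\omega$ is ${\sf a}-\omega$.

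Since $\int_\Omega v\,dx=0$, a shift of the origin changes only $\pi$. We place the origin at the centroid of $\Omega$ and write
\[
\II=\II_F+\JJ,\qquad \II_Fc:=\int_\Omega x\times(c\times x)\,dx .
\]
Then $\JJ$ is the inertia tensor, about the center of mass, of the solid together with a point mass $|\Omega|$ at the centroid. The solid has positive volume, so
\begin{equation}\label{triangle}
0<\JJ<\tfrac12\tr\JJ .
\end{equation}

We write $(\cdot|\cdot)$ for the inner product of $\R^3$, and $(\cdot|\cdot)_\Omega$, $(\cdot|\cdot)_\Gamma$ for those of $L_2$. The space $L_{q,\sigma}(\Omega)$ consists of the solenoidal fields with zero normal trace. Constants and exponential rates may depend on the solution under consideration.

\section{Energy and equilibria}\label{se:energy}

\subsection{Dissipation of energy}
Let $\cH=L_{2,\sigma}(\Omega)\times\R^3$, and let $\cV$ be the subspace of all $U=(v,\omega)$ with $v\in H^1_2(\Omega)^3$. Define
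\begin{align*}
\langle U,U'\rangle&=(v+\omega\times x|v'+\omega'\times x)_\Omega+(\JJ\omega|\omega')\\
&=(v+\omega\times x|v')_\Omega+(M(U)|\omega'),\\
b(U,U')&=2\nu(D(v)|D(v'))_\Omega+(\zeta v|v')_\Gamma,\\
B(U,U',U'')&=(v\cdot\nabla v'+2\omega\times v'|v'')_\Omega+(\omega'\times M(U)|\omega'').
\end{align*}
The first form is an equivalent inner product on $\cH$, with norm $\|\cdot\|$. The form $B$ is skew in its last two arguments. The weak form of \eqref{problem} is
\begin{equation}\label{weak}
\tfrac{d}{dt}\langle U,U'\rangle+b(U,U')+B(U,U,U')=0\qquad\text{for all }U'\in\cV .
\end{equation}
The energy is $\sE(U)=\frac12\|U\|^2$ and the dissipation is $\sD(U)=b(U,U)$. The quantity $M_0:=|M|$ is conserved.

By Korn's inequality, $b$ defines a self-adjoint operator $A\ge0$ in $\cH$ with compact resolvent. Let $\cH^s$ be the scale of spaces with norms $\|U\|_s=\|(1+A)^{s/2}U\|$, so that $\cH^1=\cV$. Put
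\[
\fg=\{c\in\R^3:\ c\times x\in L_{2,\sigma}(\Omega),\ \zeta\,c\times x=0\text{ on }\Gamma\}.
\]

\begin{lemma}\label{lem:kernel}
The kernel of $A$ is
\[
\cN=\{X=((W-w)\times x,\,w):\ w\in\R^3,\ W-w\in\fg\}.
\]
If $\zeta\not\equiv0$ or $\Omega$ is not a solid of revolution, then $\fg=\{0\}$. If $\zeta\equiv0$ and $\Omega$ is a ball or a spherical shell, then $\fg=\R^3$. In the remaining case $\fg=\R\se$, where the unit vector $\se$ spans the axis of $\Omega$.
\end{lemma}

\begin{proof}
If $D(v)=0$, then $v=c_0+c\times x$, and $c_0=0$ because $v$ has mean zero. A nonzero field $c\times x$ vanishes only on a line, so $\fg=\{0\}$ if $\zeta\not\equiv0$. This field lies in $L_{2,\sigma}(\Omega)$ exactly when ${\rm div}(1_\Omega\,c\times x)=0$ in $\R^3$, that is, when the rotations about $c$ preserve $\Omega$. Finally, the rotations about two distinct axes generate $SO(3)$.
\end{proof}

We always write $U=X+Y$ with $X\in\cN$ and $Y\perp\cN$. Then
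\begin{equation}\label{split}
\sE(U)=\sE(X)+\tfrac12\|Y\|^2,\qquad c\|Y\|_1^2\le\sD(U)\le C\|Y\|_1^2 .
\end{equation}
Orthogonality of $Y$ to $(0,c)$ gives $M(U)=M(X)=\JJ w+\II_FW$. Orthogonality to $(-c\times x,c)$ gives $(\JJ\omega|c)=(\JJ w|c)$ for $c\in\fg$.

We shall repeatedly use that
\begin{equation}\label{grad}
2c\times(c'\times x)-(c\times c')\times x\quad\text{is a gradient for all }c,c'\in\R^3 .
\end{equation}
Test \eqref{weak} with $(-c\times x,c)$, $c\in\fg$. We have $(v\cdot\nabla v|c\times x)_\Omega=0$ and $(\omega\times\II_F\omega|c)=0$. By \eqref{grad}, $(2\omega\times v|c\times x)_\Omega=(\omega\times\int_\Omega x\times v\,dx\,|c)$. Hence
\begin{equation}\label{torque}
\tfrac{d}{dt}(\JJ\omega|c)=(\JJ\omega\times\omega|c),\qquad c\in\fg .
\end{equation}

\subsection{Equilibria and undamped motions}
Define a quadratic vector field $F$ on $\cN$ by $\langle F(X),X'\rangle=-B(X,X,X')$ for $X'\in\cN$. Let $L$ denote differentiation along $F$. As above,
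\begin{equation}\label{F}
L\sE=0,\qquad LM=M\times w,\qquad L(\JJ w|c)=(\JJ w\times w|c)\quad(c\in\fg).
\end{equation}
By \eqref{grad},
\begin{equation}\label{BXX}
B(X,X,(\phi,0))=((w\times W)\times x|\phi)_\Omega\qquad\text{for }(\phi,0)\in\cV .
\end{equation}
Therefore a curve in $\cN$ solves \eqref{weak} if and only if $\dot X=F(X)$ and
\[
\Phi(X):=LW+w\times W=0 .
\]
We call these solutions \emph{undamped}. By analyticity they fill the set
\[
Z=\{X\in\cN:\ L^j\Phi(X)=0\text{ for all }j\ge0\},
\]
which contains all equilibria. The \emph{permanent rotations} are the points of the spaces $\cE_\lambda=\{(0,w):\II w=\lambda w\}$.

If $\fg=\{0\}$, then $\Phi=\II^{-1}(\II w\times w)$, and $Z$ is the set of permanent rotations. If $\fg=\R^3$, then $\II_F$ is scalar, \eqref{F} gives $\Phi\equiv0$, and the undamped motions are the solutions of
\begin{equation}\label{sphere}
\JJ\dot w=\JJ w\times w,\qquad \dot W=W\times w .
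\end{equation}

For the rest of this section let $\fg=\R\se$. Then $\II_F$ has the eigenvalue $\kappa=\int_\Omega|\se\times x|^2dx$ on $\R\se$, and an eigenvalue $\kappa_\perp>\kappa/2$ on $\se^\perp$. Put $R=\se\times\cdot$. Define $J>0$, $g\in\se^\perp$, $k$, and a symmetric operator $\Lambda$ on $\se^\perp$ by
\[
\JJ\se=Jk,\qquad k=g+\se,\qquad \II=\Lambda+J\,k\otimes k+\kappa\,\se\otimes\se .
\]
Thus $\se$ is a principal axis exactly when $g=0$. We have $\JJ=(\Lambda-\kappa_\perp)+Jk\otimes k$, so by \eqref{triangle} the eigenvalues of $\Lambda$ satisfy
\begin{equation}\label{Lambda}
\kappa/2<\kappa_\perp<\Lambda_1\le\Lambda_2,\qquad \Lambda_2-\Lambda_1<J|k|^2 .
\end{equation}
Two configurations will be exceptional:
\begin{itemize}
\item[(S)] $\se^\perp$ is an eigenspace of $\II$; equivalently, $g=0$ and $\Lambda$ is a scalar $\lambda\ne J+\kappa$.
\item[(R)] $\kappa$ is a double eigenvalue of $\II$; equivalently, $\Lambda=\kappa$.
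\end{itemize}
The last equivalence holds because ${\rm rank}(\II-\kappa)={\rm rank}(\Lambda-\kappa)+1$.

As coordinates on $\cN$ we use the component $y$ of $w$ in $\se^\perp$, together with $h=(\JJ w|\se)$ and $p=(W|\se)$. Set
\[
\ell=p+(g|y),\qquad \beta=\ell-h/J,\qquad \psi=(Ry|g).
\]
Then $W=w+\beta\se=y+p\se$, and
\begin{equation}\label{coord}
M=\Lambda y+hk+\kappa p\,\se,\qquad 2\sE=(\Lambda y|y)+h^2/J+\kappa p^2=(M|W)-\beta h .
\end{equation}
From \eqref{F} we obtain
\begin{gather}
Lp=0,\qquad Lh=-(Ry|\Lambda y+hg),\qquad Ly=\beta Ry+\Phi,\label{L}\\
\Lambda\Phi=-g\,Lh+(h+\kappa p)Ry-(w|\se)R(\Lambda y+hg)-\beta\Lambda Ry .\label{Phi}
\end{gather}
The identity $\psi g+(g|y)Rg=|g|^2Ry$ gives
\begin{equation}\label{wk}
w\times k=-|k|^2Ry+\psi k+(h/J)Rg .
\end{equation}
If $\Lambda=\lambda$ is scalar, the same identity reduces \eqref{Phi} to
\begin{equation}\label{Phis}
\lambda\Phi=\big(|k|^2h+(\kappa-\lambda)p\big)Ry-(h^2/J)Rg .
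\end{equation}

\begin{proposition}\label{pro:Z}
Let $\fg=\R\se$. The equilibria are the permanent rotations and the \emph{spinning states}, given by $y=0$ and $hg=0$. If $\Lambda$ is not scalar, $Z$ contains no other points. If $\Lambda=\lambda$ is scalar, $Z$ consists of the equilibria and the set
\begin{equation}\label{Zextra}
hg=0,\qquad h=(\lambda-\kappa)p,
\end{equation}
on which $\dot h=\dot p=0$ and $\dot y=\beta Ry$. Nonconstant periodic solutions exist if and only if {\rm(S)} or {\rm(R)} holds.
\end{proposition}

\begin{proof}
Equilibria are characterized by $\beta y=0$ and $M\times w=0$, which gives the first assertion. An undamped motion conserves $p$, $|y|$, $\sE$ and $(M|W)$. By \eqref{coord} it also conserves $c:=\beta h/J$. If it is not an equilibrium, then $\beta y\ne0$ on some time interval, during which $y$ describes an arc of a circle. Put
\[
Q=\big(2\sE-\kappa p^2-(\Lambda y|y)\big)/J .
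\]
Since $Q=h^2/J^2$ and $c=(\ell-h/J)h/J$, we have
\begin{equation}\label{T}
T:=Q(\ell^2-Q-2c)-c^2=0 .
\end{equation}
For fixed $|y|,p,\sE,c$, both $Q$ and $\ell$ are real trigonometric polynomials in the polar angle $\theta$ of $y$.

If $c\ne0$, both factors in \eqref{T} are constant, since degrees add. Then $\Lambda$ is scalar and $g=0$. If $c=0$, then $h=0$ and $Q=0$ on the arc, and again $\Lambda$ is scalar. In both cases \eqref{Phis} gives \eqref{Zextra}. Conversely, the set \eqref{Zextra} is invariant under $F$, and $\Phi$ vanishes on it.

Periodic solutions dissipate no energy, so it remains to inspect the motion on \eqref{Zextra}. If $g=0$, then $\dot\theta=(J+\kappa-\lambda)p/J$, so periodic motions exist exactly under (S). If $g\ne0$, then $h=0$ and $\dot\theta=p+(g|y)$. For $\lambda\ne\kappa$ we have $p=0$, and there are no periodic motions. For $\lambda=\kappa$ the motion is periodic whenever $|p|>|g||y|>0$.
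\end{proof}

\section{Weak solutions and eventual regularity}\label{se:weak}

\begin{defi}
A \emph{weak solution} is a function $U\in C_w([0,\infty);\cH)\cap L_{2,loc}([0,\infty);\cV)$ that satisfies \eqref{weak} in the sense of distributions, and
\[
\sE(U(t))+\int_s^t\sD(U)\,ds'\le\sE(U(s))\qquad(t\ge s)
\]
for $s=0$ and almost all $s>0$.
\end{defi}

This is the Leray--Hopf class of \cite{MPS}. By interpolation $\cH^{1/2}\hookrightarrow L_3(\Omega)^3\times\R^3$, so
\begin{equation}\label{Best}
|B(U,U',U'')|\le C\|U\|_1\|U'\|_1\|U''\|_{1/2}.
\end{equation}
Thus \eqref{weak} has the abstract structure of the Navier--Stokes system. In particular, the Galerkin method with the eigenfunctions of $A$ yields a weak solution for every initial value in $\cH$, as in \cite[Section~4]{MPS}. We call $(\Omega,\zeta)$ \emph{smooth} if $\Gamma\in C^3$ and $\zeta$ is constant.

\begin{proposition}\label{pro:strong}
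For every $K>0$ there is $T>0$ with the following properties.
\begin{enumerate}
\item[(a)] Each $U_0$ with $\|U_0\|_1\le K$ generates a unique solution in $C([0,T];\cV)$. This \emph{strong} solution is Lipschitz in $U_0$ and satisfies $\frac{d}{dt}\sE=-\sD$. It is bounded in $\cH^{5/4}$ on $[T/2,T]$, in terms of $K$. For $t>0$ it is a $C^\infty$ function of $(t,U_0)$ with values in $\cH^{3/2}$.
\item[(b)] A weak solution with $U(s)\in\cV$ that satisfies the energy inequality from time $s$ agrees with the strong solution starting at $U(s)$.
\item[(c)] If $(\Omega,\zeta)$ is smooth, the function in {\rm(a)} is $C^\infty$ with values in $H^2_q(\Omega)^3\times\R^3$, for every $q<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{Best}, \eqref{weak} is a semilinear parabolic equation in $\cH^{-1/2}$. Its nonlinearity is quadratic and continuous on the fractional power space $\cV$ of order $3/4$. Existence and smooth dependence in $\cV$ therefore follow from \cite[Sections~3.3--3.5]{He}. The equation then gives smoothness in $\cH^{3/2}$, and variation of constants gives the bound in $\cH^{5/4}$.

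(b) The strong solution $\tilde U$ is an admissible test function. Serrin's argument gives, for $V=U-\tilde U$,
\[
\tfrac12\|V(t)\|^2+\int_s^t\sD(V)\le-\int_s^tB(V,\tilde U,V)\le C\int_s^t\|V\|_1^{3/2}\|V\|^{1/2}.
\]
Hence $V=0$ by the inequalities of Young and Gronwall.

(c) Let $A_N$ be the Stokes operator with Navier conditions. By \cite{PW}, $(1+A_N)^{-1}$ maps $L_{q,\sigma}(\Omega)$ boundedly into $H^2_q(\Omega)^3$, for $1<q<\infty$ and $\zeta\ge0$. With the Helmholtz projection $\mathbb P$, we have
\[
v=(1+A_N)^{-1}\mathbb P\,(v-\partial_tv-\dot\omega\times x-v\cdot\nabla v-2\omega\times v).
\]
Starting from smooth dependence in $H^1_2$, this formula gives smooth dependence in $H^2_{3/2}$, $H^2_2$, $H^2_6$ and $H^2_q$, in turn.
\end{proof}

\begin{theorem}\label{th:reg}
Every weak solution $U$ is strong on some interval $[t_0,\infty)$, where its orbit is relatively compact in $\cV$. Moreover $\|Y(t)\|_1\to0$. If $U_*$ is an undamped motion and $U-U_*\to0$ exponentially in $\cH$, then the same holds in $\cV$. For smooth $(\Omega,\zeta)$, the statements on compactness and exponential convergence also hold in $H^2_q(\Omega)^3\times\R^3$, for every $q<\infty$.
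\end{theorem}

\begin{proof}
Choose $K$ so that $\sD(U(s))\le1$ implies $\|U(s)\|_1\le K$. Since $\sD(U)$ is integrable, for large $t$ the interval $[t-T,t-T/2]$ contains such a time $s$ from which the energy inequality holds. By Proposition~\ref{pro:strong}, $U$ is eventually strong and bounded in $\cH^{5/4}$.

Since $\dot U$ is then bounded in $\cH^{-1}$, $U$ is uniformly continuous in $\cV$. Hence $\sD(U(t))\to0$. Exponential convergence passes from $\cH$ to $\cV$ by interpolation. Finally, by part (c), the time-$T$ map is Lipschitz from compact subsets of $\cV$ into $H^2_q(\Omega)^3\times\R^3$ for small $T$.
\end{proof}

\section{Estimates by the dissipation}\label{se:est}

From now on $U=X+Y$ is a weak solution and $t\ge t_0$. Let $\sE_\infty$ be the limit of its energy, and put
\[
\eps(t)=\sE(U(t))-\sE_\infty=\int_t^\infty\sD,\qquad \delta(t)^2=\int_t^{t+1}\sD=\eps(t)-\eps(t+1).
\]
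Testing \eqref{weak} with elements of $\cN$ gives
\begin{equation}\label{Xdot}
\dot X=F(X)+O(\|Y\|).
\end{equation}

By Hilbert's basis theorem there is $N\ge3$ such that the components of
\[
\Psi=(\Phi,L\Phi,\dots,L^N\Phi)
\]
generate an ideal of polynomials that is invariant under $L$. Thus $Z=\{\Psi=0\}$, and $|L\Psi|\le C|\Psi|$ on bounded sets. The next lemma is the key estimate.

\begin{lemma}\label{lem:obs}
$|\Psi(X(t))|\le C\delta(t)$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\Omega)$ with integral one, and put $\phi_c=\frac12{\rm curl}(\chi c)$. Then $(c'\times x|\phi_c)_\Omega=(c'|c)$. Testing \eqref{weak} with $(\phi_c,0)$ and using \eqref{BXX} gives
\[
\tfrac{d}{dt}\big(W+O(\|Y\|)\big)+w\times W=O(\|Y\|_1).
\]
In view of \eqref{Xdot}, this means
\begin{equation}\label{Phiweak}
\Phi(X)=\dot r_1+r_2,\qquad |r_1|+|r_2|\le C\|Y\|_1 .
\end{equation}

Fix $t$, and let $\bar X(s)$ be the trajectory of $F$ with $\bar X(0)=X(t)$. For $0\le s\le1$, Gronwall's lemma gives $|X(t+s)-\bar X(s)|\le C\delta(t)$ and $|\Psi(\bar X(s))|\le C|\Psi(X(t))|$. By Taylor's formula,
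\[
\Phi(X(t+s))=\sum_{j=0}^N\frac{s^j}{j!}L^j\Phi(X(t))+O\big(s^{N+1}|\Psi(X(t))|+\delta(t)\big).
\]
Choose $\varphi_0,\dots,\varphi_N\in C_c^\infty(0,1)$ dual to the monomials $s^j/j!$. Integrate the last identity against $\tau^{-1}\varphi_j(s/\tau)$, where $0<\tau<1$, and use \eqref{Phiweak} on its left side. This gives
\[
\tau^j|L^j\Phi(X(t))|\le C_\tau\delta(t)+C\tau^{N+1}|\Psi(X(t))|,\qquad 0\le j\le N .
\]
Divide by $\tau^j$, sum over $j$, and choose $\tau$ small.
\end{proof}

Let $\cK$ be the limit set of $U$ as $t\to\infty$. By Theorem~\ref{th:reg}, \eqref{Xdot} and Lemma~\ref{lem:obs}, $\cK$ is compact, connected and invariant under $F$, and
\begin{equation}\label{K}
\cK\subset Z\cap\{|M|=M_0,\ \sE=\sE_\infty\}.
\end{equation}

\begin{lemma}\label{lem:decay}
{\rm(a)} If $|\sE(X)-\sE_\infty|\le C\delta^2$ on $[t_1,t_2)$, then on this interval
\[
\eps(t)+\delta(t)^2+\|Y(t)\|^2\le C'\eps(t_1)e^{-c(t-t_1)},
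\]
with $c$ and $C'$ independent of $t_1,t_2$.

{\rm(b)} If $|\sE(X)-\sE_\infty|\le C\delta^{1/2}$ for large $t$, then $\eps(t)=O(t^{-1/3})$.
\end{lemma}

\begin{proof}
By monotonicity and \eqref{split},
\[
\eps(t+2)\le\int_t^{t+1}\eps\le\int_t^{t+1}|\sE(X)-\sE_\infty|+C\delta(t)^2 .
\]
In case (a) this gives $\eps(t+2)\le C(\eps(t)-\eps(t+2))$ for $t_1\le t<t_2-1$, so $\eps$ decays geometrically. The remaining bounds follow from $\delta^2\le\eps$ and \eqref{split}. In case (b) we get $\eps(t+2)^4\le C(\eps(t)-\eps(t+2))$. Hence either $\eps$ eventually vanishes, or $\eps(t+2)^{-3}-\eps(t)^{-3}\ge c>0$ for large $t$.
\end{proof}

Call a permanent rotation $X_*=(0,w_*)\in\cE_\lambda\setminus\{0\}$ \emph{regular} if $\dist(X,\cE_\lambda)\le C|\Psi(X)|$ near $X_*$. Since $\langle X_*,X\rangle=(w_*|M(X))$, the quadratic form $\sE-|M|^2/2\lambda$ vanishes on $\cE_\lambda$ together with its derivative. Thus
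\begin{equation}\label{quad}
\big|\sE(X)-|M|^2/2\lambda\big|\le C\dist(X,\cE_\lambda)^2 .
\end{equation}

\begin{lemma}\label{lem:conv}
If $\cK$ contains a regular permanent rotation $X_*$, then $U\to X_*$ exponentially.
\end{lemma}

\begin{proof}
While $X(t)$ lies in a small ball about $X_*$, Lemma~\ref{lem:obs} and \eqref{quad} give $|\sE(X)-\sE_\infty|\le C\delta^2$ and $|F(X)|\le C\delta$. Suppose $X$ stays in this ball on $[t_1,t_2)$. By Lemma~\ref{lem:decay} and \eqref{Xdot},
\[
|\dot X|+\|Y\|\le C\eps(t_1)^{1/2}e^{-c(t-t_1)}
\]
on that interval. If $t_1$ is large and $X(t_1)$ is close to $X_*$, then $X$ can never leave the ball, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:regular}
A permanent rotation $X_*\in\cE_\lambda\setminus\{0\}$ is regular in each of the following cases:
\begin{enumerate}
\item[(a)] $\fg=\{0\}$;
\item[(b)] $\fg=\R\se$, $h_*\ne0$ and $m:=(\II-\lambda)(\se\times w_*)\ne0$;
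\item[(c)] $\fg=\R\se$, $h_*=0$, $g\ne0$, and $\Lambda$ is not scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $(\II-\lambda)w$ is orthogonal to $w_*$. Hence
\begin{equation}\label{cross}
|w\times\II w|\ge c\,|(\II-\lambda)w|\qquad\text{for $w$ near }w_*,
\end{equation}
which proves (a).

For (b) and (c), note that $\Psi=0$ on $\cE_\lambda$. It therefore suffices to show that the kernel of $\Psi'(X_*)$ is contained in $\cE_\lambda$. This kernel consists of the initial values of those solutions of $\dot X=F'(X_*)X$ along which $\Phi'(X_*)X=0$; here we use $N\ge3$ and $\dim\cN=4$. For such a solution,
\[
\dot W=W\times w_*+w_*\times w=\beta\,\se\times w_*,\qquad \dot M=M\times w_*+\lambda w_*\times w .
\]
Hence $K:=M-\lambda W=(\II-\lambda)W-J\beta k$ satisfies
\[
\dot K=K\times w_*=\beta m-J\dot\beta k,\qquad (K|w_*)=-h_*\beta .
\]
It is enough to prove $\beta\equiv0$. Indeed, then $K\times w_*=0$ and $(K|w_*)=0$, so that $(\II-\lambda)W=0$.

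In case (b), $(K|w_*)$ is constant, hence so is $\beta$. Then $\dot K=\beta m$ is constant while $K$ is bounded, so $\beta=0$.

In case (c), $y_*\ne0$ because $g\ne0$, and $\Lambda y_*=\lambda y_*$ by \eqref{coord}. Thus $\Lambda Ry_*=\lambda'Ry_*$ with $\lambda'\ne\lambda$, and
\[
m=(\lambda'-\lambda)Ry_*+J\psi_*k .
\]
In particular $m$ and $k$ are independent. The vector $\dot K$ rotates about $w_*$, so $\ddot\beta=-|w_*|^2\beta$. If $\beta\not\equiv0$, evaluating $\ddot K=\dot K\times w_*$ at a zero of $\beta$ gives $m=Jw_*\times k$. By \eqref{wk} this means $\lambda-\lambda'=J|k|^2$, contrary to \eqref{Lambda}.
\end{proof}

\section{Long-time behavior}\label{se:long}

We shall use an elementary fact. Suppose $\dot\theta=f(\theta)+o(1)$, where $f$ is continuous and has isolated zeros. At late times $\theta$ can pass a point with $f\ne0$ in only one direction, so $\theta$ has a limit in $[-\infty,\infty]$. If $f$ is periodic and changes sign, the limit is finite.

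We first treat the most degenerate configuration. Here a whole sphere of undamped motions lies in one energy level.

\begin{proposition}\label{pro:res}
Let $\fg=\R\se$, $\Lambda=\kappa$, $g\ne0$ and $M_0>0$. Suppose that
\[
\cK\subset\cS:=\{X\in\cN:\ h=0,\ |M|=M_0\}.
\]
Then $\cK$ is a point or a periodic orbit.
\end{proposition}

\begin{proof}
Let $r(p)=(M_0^2/\kappa^2-p^2)^{1/2}$, and let $\theta$ be the angle from $g$ to $y$. On $\cS$ we have $|y|=r(p)$, $\dot p=0$ and $\dot\theta=\ell=p+|g|r\cos\theta$.

\emph{Step 1: identities.} By \eqref{torque},
\begin{equation}\label{R1}
\dot h=h\,(k\times\omega|\se)=-\big(\psi+O(\|Y\|)\big)h .
\end{equation}
So $h$ vanishes identically or nowhere. Put $\omega'=\omega-w$, which is orthogonal to $k$. Since $M=\kappa W+hk$, the $\se$-component of $\dot M=M\times\omega$ gives $\dot p=(Ry|\omega')$. Using \eqref{wk},
\[
\tfrac{d}{dt}\sE(X)=(w|\dot M)+\kappa\beta\dot p=h\,(\omega'|w\times k)=-|k|^2h\dot p+O(h^2\|Y\|).
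\]
Consequently
\begin{equation}\label{R2}
\tfrac{d}{dt}\tfrac12\|Y\|^2+\sD=|k|^2h\dot p+O(h^2\|Y\|),\qquad|\dot p|\le C\|Y\|,
\end{equation}
and hence
\begin{equation}\label{R3}
\|Y(t)\|\le e^{-c(t-s)}\|Y(s)\|+C\int_s^te^{-c(t-s')}|h(s')|\,ds' .
\end{equation}
From \eqref{R1} and $\dot y=\ell Ry+o(1)$ we get
\begin{equation}\label{R4}
\tfrac{d}{dt}(-\psi|h|)=\big(p\,(g|y)+|g|^2|y|^2+o(1)\big)|h| .
\end{equation}
Since $\sE_\infty=M_0^2/2\kappa$, \eqref{coord} gives
\begin{equation}\label{R5}
\eps=-h\ell+\tfrac12\|Y\|^2+O(h^2).
\end{equation}
Finally, \eqref{Phis} and Lemma~\ref{lem:obs} show that
\begin{equation}\label{R6}
|h|\le C\delta\qquad\text{at late times when $y$ is bounded away from }0 .
\end{equation}

\emph{Step 2: $p$ converges.} Otherwise $p$ crosses some compact interval $I$ infinitely often in both directions. We may assume that on $I$ either $|p|<|g|r(p)$ or $|p|>|g|r(p)>0$.

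In the first case the right side of \eqref{R4} is at least $c|h|$. So $\int|h|\,dt=o(1)$ over a late crossing. By \eqref{R3} and \eqref{R2}, also $\int|\dot p|\,dt=o(1)$, which is absurd.

In the second case the motions on $\cS$ with $p\in I$ are periodic. Near these orbits, $(p,h,Y)$ are coordinates on the section $\{\theta=0,\ |M|=M_0\}$ of $\cV$. By Proposition~\ref{pro:strong} the return map is smooth, and it fixes the points $(p,0,0)$. With $\rho=|h|+\|Y\|_1$, it therefore has the form
\[
p^+=p+a_ph+l_pY+O(\rho^2),\qquad Y^+=hV_p+T_pY+O(\rho^2),
\]
where $l_p$ and $T_p$ are linear. The operator $T_p$ is compact in $\cV\cap\cN^\perp$. By \eqref{R3} with $h=0$, it strictly contracts the norm $\|\cdot\|$. Hence $1-T_p$ is invertible. The variable $\tilde p=p+l_p(1-T_p)^{-1}Y$ satisfies
\begin{equation}\label{drift}
\tilde p^+=\tilde p+f(p)h+O(\rho^2),\qquad f(p)=a_p+l_p(1-T_p)^{-1}V_p .
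\end{equation}

Let $t_j$ be the late return times with $p(t_j)\in I$; they are uniformly separated. For $s\in[t_j-1,t_j]$, compare $U$ with the undamped motion that starts at the point of $\cS$ nearest to $X(s)$. Lipschitz dependence gives $\rho(t_j)\le C\rho(s)$. By \eqref{R6} and \eqref{split},
\[
\rho(t_j)^2\le C\int_{t_j-1}^{t_j+1}\sD,\qquad\text{so}\qquad\sum_j\rho(t_j)^2<\infty .
\]
Since $f$ is continuous, we may shrink $I$ so that $f$ does not change sign on it. Neither does $h$. By \eqref{drift}, late crossings of $I$ are then possible in only one direction, a contradiction.

\emph{Step 3: the limit circle.} Let $p_\infty=\lim p$ and $r=r(p_\infty)$. If $r=0$, then $\cK$ is a point. Otherwise
\[
\dot\theta=p_\infty+|g|r\cos\theta+o(1).
\]
If $|p_\infty|>|g|r$, then $\cK$ is a periodic orbit. If $|p_\infty|<|g|r$, then $\theta$ converges and $\cK$ is a point. Replacing $\se$ by $-\se$ if necessary, we are left with $p_\infty=|g|r$. The limit circle is then a homoclinic loop, and we must exclude $\theta\to+\infty$.

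If $h\equiv0$, then $Y$ and $p-p_\infty$ decay exponentially, so $\dot\theta=|g|r(1+\cos\theta)+O(e^{-ct})$. For small $\gamma>0$ and large $t$, the functions $(2j+1)\pi-\gamma/t$ are strict supersolutions. Hence $\theta$ is bounded above.

\emph{Step 4: the loop is not a limit set.} Suppose $a:=|h|>0$ and $\theta\to+\infty$. Along the loop, $\psi\to0$ in both time directions. By \eqref{Xdot}, the averages of $|\psi|$ over long late intervals are therefore small. So \eqref{R1} gives $a(s)\le C_\eta e^{\eta|t-s|}a(t)$ for every $\eta>0$, and \eqref{R3} yields $\|Y\|\le Ca$. Evaluating \eqref{R5} at a late time with $\cos\theta=1$ shows that $h<0$. Dividing \eqref{R2} by $a$, we find
\begin{equation}\label{R7}
\frac{d}{dt}\Big(|k|^2p+\frac{\|Y\|^2}{2a}\Big)=-\frac{\sD}{a}+O(|\psi|a+a^2).
\end{equation}

On the loop, $p(g|y)+|g|^2|y|^2=|g|r\ell\ge\psi^2/2$. Integrate \eqref{R4} and use $|\psi|\le\eta+\psi^2/\eta$. For every $\eta>0$ and all large $t<t'$ we obtain
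\begin{equation}\label{R8}
\int_t^{t'}(|\psi|a+a^2)\le C_\eta\big(a(t)+a(t')\big)+2\eta\int_t^{t'}a .
\end{equation}
By \eqref{R6}, $a(t)\le C\int_t^{t+1}\sD/a$. Combining this with \eqref{R7} and \eqref{R8} for small $\eta$, we conclude that
\[
G(t):=\int_t^\infty\frac{\sD}{a}<\infty,\qquad 0<\int_t^\infty a\le CG(t).
\]

Next we claim that $a(t)=o(\int_t^\infty a)$. Let $t_j\to\infty$. Along a subsequence, $X(t_j+\cdot)$ converges to a motion $\bar X$ on the loop, and
\[
a(t_j+s)/a(t_j)\to\exp\Big(-\int_0^s\bar\psi\Big).
\]
This limit equals $1$ if $\bar X$ is the equilibrium. Otherwise it equals $\bar\ell(0)/\bar\ell(s)$, because $\dot\ell=\psi\ell$ on $\cS$. In both cases its integral over $(0,\infty)$ diverges, and Fatou's lemma proves the claim.

Thus $a=o(G)$, and \eqref{R7}, \eqref{R8} give $|k|^2(p-p_\infty)=(1+o(1))G$. Now $|y|=r(p)+O(a)$, and $p-|g|r(p)$ has derivative $|k|^2$ at $p_\infty$. Hence \eqref{R5} becomes
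\[
\eps/a=(1+o(1))G+|g||y|(1+\cos\theta).
\]
For large $t$ it follows that
\[
-\frac{d}{dt}\log\eps=\frac{\sD}{\eps}\le\frac32\,\frac{\sD}{aG}=-\frac32\,\frac{d}{dt}\log G ,
\]
so $\eps\ge cG^{3/2}$. But at the arbitrarily late times when $\cos\theta=-1$ we have $\eps=O(aG)=o(G^2)$. This contradicts $G\to0$.
\end{proof}

We can now describe the long-time behavior in every configuration.

\begin{theorem}\label{th:main}
Let $\Omega$ be a bounded Lipschitz domain, let $0\le\zeta\in L_\infty(\Gamma)$, and let $U$ be a weak solution of \eqref{problem}.
\begin{enumerate}
\item[(a)] If $\fg=\{0\}$, then $U$ converges exponentially to a permanent rotation.
\item[(b)] If $\fg=\R\se$, then $U$ converges to a single equilibrium or to a single periodic orbit. The latter can happen only under {\rm(S)} or {\rm(R)}. Under {\rm(S)}, convergence to a periodic orbit is exponential and has an asymptotic phase.
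\item[(c)] If $\fg=\R^3$, then $X$ solves \eqref{sphere} and $U-X\to0$ exponentially.
\end{enumerate}
Convergence holds in $H^1_2(\Omega)^3\times\R^3$. If $\Gamma\in C^3$ and $\zeta$ is constant, it holds in $H^2_q(\Omega)^3\times\R^3$ for every $q<\infty$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:reg} it suffices to argue in $\cH$.

(a) If $M_0=0$, then $X=0$ and Lemma~\ref{lem:decay}(a) applies. Otherwise use Lemmas~\ref{lem:regular}(a) and~\ref{lem:conv}.

(c) Here $\omega=w$, so \eqref{torque} and $\dot M=M\times\omega$ give \eqref{sphere}. Thus $\sE(X)$ is constant, and Lemma~\ref{lem:decay}(a) applies.

(b) If $M_0=0$, then $X$ moves on a line, and the set in \eqref{K} has at most two points. Let $M_0>0$. By \eqref{coord}, that set contains at most four spinning states. The permanent rotations in it lie in the single space $\cE_\lambda$ with $\lambda=M_0^2/2\sE_\infty$. We distinguish four cases.

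\emph{Case 1: $\Lambda$ is not scalar.} By Proposition~\ref{pro:Z}, $\cK$ consists of equilibria, and $\II$ is not scalar. If $\cK$ is not a point, it contains an arc of permanent rotations belonging to a double eigenvalue $\lambda$. As (S) and (R) fail, $\lambda\ne\kappa$ and the eigenplane is not $\se^\perp$. Hence $h_*=(\lambda-\kappa)(w_*|\se)$ and $m=(\II-\lambda)(\se\times w_*)$ each vanish at only two points of the circle. So $\cK$ contains a regular point, and Lemma~\ref{lem:conv} shows that $\cK$ is a point after all.

\emph{Case 2: $\Lambda=\lambda$ and $g=0$.} By \eqref{torque}, $h$ is conserved. By \eqref{coord} and \eqref{Phis},
\[
\sE(X)=f(p):=\frac12\Big(\frac{h^2}{J}+\kappa p^2+\frac{M_0^2-(h+\kappa p)^2}{\lambda}\Big),\qquad \kappa\Phi=-f'(p)Ry .
\]
If $f$ is constant, then $Y$ decays exponentially by Lemma~\ref{lem:decay}(a). Since $\dot p=O(\|Y\|)$, $p$ converges exponentially. If $f$ is not constant, $p$ converges because $f(p)$ does. In either case $|y|$ converges, since $|M|=M_0$. If $y\to0$, then $U$ converges to a spinning state.

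Suppose $|y|$ has a positive limit. If $f$ is not constant, then $|f'(p)|\le C\delta$ by Lemma~\ref{lem:obs}. So $f$ is quadratic with critical point $p_\infty=\lim p$, and
\[
|p-p_\infty|\le C\delta,\qquad|\sE(X)-\sE_\infty|\le C\delta^2 .
\]
Thus, whether or not $f$ is constant, $Y$, $\delta$ and $p-p_\infty$ decay exponentially. With $\beta_\infty=p_\infty-h/J$ we get $\dot y=\beta_\infty Ry+O(e^{-ct})$. Therefore $\exp(-t\beta_\infty R)\,y(t)$ converges exponentially, which proves the assertion in this case.

\emph{Case 3: $\Lambda=\lambda\ne\kappa$ and $g\ne0$.} A multiple eigenvalue of $\II$ would have an eigenvector in $\se^\perp$, and so would equal $\lambda$. But $\II-\lambda=Jk\otimes k+(\kappa-\lambda)\se\otimes\se$ has rank two. Hence all eigenvalues are simple. By Proposition~\ref{pro:Z}, $\cK$ is a point or lies in the circle $h=p=0$, $|y|=M_0/\lambda$. In the latter case the angle from $g$ to $y$ satisfies $\dot\theta=\lambda^{-1}M_0|g|\cos\theta+o(1)$, and so it converges.

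\emph{Case 4: $\Lambda=\kappa$ and $g\ne0$.} Here $\II=\kappa+Jk\otimes k$. The set $Z\cap\{|M|=M_0\}$ consists of $\cS$ and two permanent rotations about $k$. Proposition~\ref{pro:res} completes the proof.
\end{proof}

\section{Stability, instability, and rates of convergence}\label{se:rates}

Slowly converging solutions will be found on center manifolds. Let $U_*$ be an equilibrium, and let $\Sigma$ be a level set of conserved quantities that is a smooth manifold near $U_*$. The sets we use are graphs over closed subspaces of finite codimension. On them \eqref{weak} is again a semilinear parabolic equation, with a nonlinearity that is smooth from $\cH^1$ to $\cH^{-1}$.

The center manifold theorem \cite[Chapter~2]{HI} then provides a finite-dimensional, locally invariant $C^2$ manifold $\cM\subset\Sigma\cap\cV$. It is tangent at $U_*$ to the spectral subspace of the linearization in $\Sigma$ that belongs to the imaginary axis, and it contains all equilibria in $\Sigma$ near $U_*$. We note:
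\begin{equation}\label{slow}
\text{no nonconstant orbit in $\cM$ converges to $U_*$ exponentially.}
\end{equation}
Indeed, for every $\eta>0$ there is an inner product in which the linear part $\cT_c$ of the reduced equation satisfies $|(\cT_c\xi|\xi)|\le\eta|\xi|^2$.

Let $\fg=\R\se$. For $\varrho>0$ and $a\in\R$ with $ag=0$, consider the spinning state
\[
U_a=\varrho\,(\beta\,\se\times x,\ a\se),\qquad \beta=\big(1-(J+\kappa)a\big)/\kappa .
\]
It has $M=\varrho\se$. By \eqref{torque}, the linearized flow at $U_a$ conserves $(M|\se)$ and $h$. Let $\cT_a$ be its generator on the subspace $\{(M|\se)=h=0\}$. The linearization in $\{|M|=\varrho\}$ has the spectrum of $\cT_a$ and one additional zero eigenvalue. A corresponding eigenvector is the element of $\cN$ with $(y,h,p)=(0,1,-1/\kappa)$. Put
\[
d(a)=\det(a\Lambda-1),\qquad \tau(a)=(1-a\tr\Lambda)\tr\Lambda^{-1}+2(a-\beta).
\]

\begin{lemma}\label{lem:spec}
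Fix $a$, and let $\varrho$ be sufficiently small. If $d>0$ and $\tau>0$, the spectrum of $\cT_a$ lies in $[{\rm Re}\,z<0]$. If $d<0$, or if $d>0>\tau$, it meets $[{\rm Re}\,z>0]$ and avoids the imaginary axis.
\end{lemma}

\begin{proof}
As a form, $\cT_a$ is an $O(\varrho)$ perturbation of the restriction of $-A$, whose kernel is two-dimensional. So two eigenvalues are close to $0$, and the others have real part at most $-c$. We look for the small eigenvalues in the form $\varrho\sigma$, with $\sigma$ bounded.

As coordinates on $\{(M|\se)=h=0\}$ take the component $\eta$ of $\omega$ in $\se^\perp$ and the component $z$ of $v$ orthogonal to $\se\times x$. Then $M=\Lambda\eta+\mu$, where $\mu=\int_\Omega x\times z\,dx\in\se^\perp$. By \eqref{grad}, the eigenvalue problem reads
\begin{align*}
(\sigma+aR)(\Lambda\eta+\mu)&=R\eta,\\
b(z,\phi)+\varrho\,b_\sigma(z,\phi)&=-\varrho\,\big(((\sigma-\beta R)\eta)\times x\,\big|\,\phi\big)_\Omega
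\end{align*}
for all $\phi\in H^1_2\cap L_{2,\sigma}$ orthogonal to $\se\times x$. Here $b_\sigma$ is a bounded form, affine in $\sigma$.

For $c\in\se^\perp$, solve $b(z,\phi)=(c\times x|\phi)_\Omega$. The resulting map $c\mapsto\mu$ is symmetric and commutes with rotations about $\se$. It is positive definite, because $c\times x$ is not a gradient. So it is multiplication by some $\gamma>0$. Hence the second equation gives
\[
\mu=-\varrho\gamma(\sigma-\beta R)\eta+O(\varrho^2)\eta,
\]
analytically in $\sigma$. Inserting this into the first equation and taking the determinant, we find
\[
\sigma^2\det\Lambda+d+\varrho\gamma\sigma\big[2(a-\beta)-(\sigma^2+a^2)\tr\Lambda\big]+O(\varrho^2)=0 .
\]
For $\varrho=0$ the roots are $\sigma_0=\pm(-d/\det\Lambda)^{1/2}$, and at these roots the bracket equals $\tau$. Thus
\[
\sigma=\sigma_0-\frac{\varrho\gamma\tau}{2\det\Lambda}+O(\varrho^2),
\]
which proves the lemma.
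\end{proof}

\begin{theorem}\label{th:rate}
Let $\fg=\R\se$, and suppose $\se$ is not a principal axis of inertia.
\begin{enumerate}
\item[(a)] Every weak solution satisfies $0\le\sE(U(t))-\sE_\infty\le Ct^{-1/3}$ for large $t$.
\item[(b)] If $\tr\Lambda^{-1}\ne2/\kappa$, then for every small $M_0>0$ there is a global strong solution, converging to a spinning state $U_*$, such that
\[
ct^{-1/3}\le\sE(U(t))-\sE_\infty\le Ct^{-1/3},\qquad ct^{-1/3}\le\|U(t)-U_*\|\le Ct^{-1/3}
\]
for large $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Lemmas~\ref{lem:obs} and~\ref{lem:decay}(b) and compactness, it suffices to show that near each $X_*\in Z$
\begin{equation}\label{Loj}
|\sE(X)-\sE(X_*)|\le C|\Psi(X)|^{1/2}\qquad\text{if }|M(X)|=|M(X_*)| .
\end{equation}
On the line $M=0$ we have $F=0$, and the only equilibrium is $0$. As $\Phi$ is quadratic, $\sE\le C|\Phi|$ there. So let $M(X_*)\ne0$.

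We write $f\equiv0$ if $f$ lies in the ideal generated by $\Psi$ among the smooth functions near $X_*$. Then $f=O(|\Psi|)$ and $Lf\equiv0$. Since $g\ne0$, Proposition~\ref{pro:Z} leaves the following cases.

\emph{Case 1: $h_*\ne0$.} Then $X_*\in\cE_\lambda$ for some $\lambda$, with $y_*\ne0$ and $h_*=(\lambda-\kappa)p_*$. Regard $T$ in \eqref{T} as a function of $\theta$ and of the parameters $|y|,p,\sE,c$. The derivative of each parameter along $F$ is $\equiv0$. Moreover $L\theta\equiv\beta$ and $L\beta\equiv-\beta\,Lh/h$. Starting from $T=0$, induction gives
\[
\beta^j\partial_\theta^jT\equiv0\qquad(j\ge0).
\]
For the parameters of $X_*$ we have $c=0$ and $T=Q(\ell^2-Q)$, with $Q(\theta_*)\ne0$. The trigonometric polynomial $\ell^2-Q$ has degree at most two and a nonzero first harmonic $2p_*(g|y)$. So it vanishes at $\theta_*$ to order at most four, and therefore $\beta^4\equiv0$. Further,
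\[
M\times w=LM=\II\,LW-Jk\,L\beta=O(|\beta|+|\Psi|).
\]
By \eqref{cross}, $\dist(X,\cE_\lambda)\le C|\Psi|^{1/4}$. Now \eqref{quad} gives \eqref{Loj}.

\emph{Case 2: $h_*=0$, $y_*=0$ and $\Lambda\ne\kappa$.} Then $p_*\ne0$. Enlarge the ideal by all products of a component of $y$ with a component of $X-X_*$. By \eqref{L} the larger ideal is still invariant under $L$, and it contains $Lh$. Modulo this ideal, \eqref{L} and \eqref{Phi} read
\[
Ly\equiv p_*Ry,\qquad p_*(\kappa-\Lambda)Ry\equiv(h^2/J)Rg .
\]
Applying $L$ once and twice to the second relation gives $(\kappa-\Lambda)y\equiv0$ and $(\kappa-\Lambda)Ry\equiv0$. Since $\kappa-\Lambda\ne0$, it follows that $|y|\le C|\Psi|+o(|y|)$. Hence $|y|+h^2\le C|\Psi|$. As $(y,h)$ are local coordinates on the level set of $|M|$, \eqref{Loj} follows.

\emph{Case 3: $h_*=0$, $y_*\ne0$ and $\Lambda$ is not scalar.} Then $X_*$ is a regular permanent rotation by Lemma~\ref{lem:regular}(c), and \eqref{quad} applies.

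\emph{Case 4: $h_*=0$, $y_*\ne0$ and $\Lambda=\lambda\ne\kappa$.} By \eqref{Phis}, $p_*=0$, and the inner product of \eqref{Phis} with $y$ gives $h^2\psi\equiv0$. Applying $L$, we get
\[
h^2\big(2\psi^2+\beta(g|y)\big)\equiv0 .
\]
The second factor is positive at $X_*$, where $\beta=(g|y)$. So $h^2\equiv0$, and then $|p|\le C|\Psi|^{1/2}$ by \eqref{Phis}. Since $\sE-|M|^2/2\lambda=O(|h|+p^2)$, we obtain \eqref{Loj}.

\emph{Case 5: $h_*=0$ and $\Lambda=\kappa$.} Here $\sE-|M|^2/2\kappa=O(|h|)$, so we need $h^2\le C|\Psi|$. If $y_*\ne0$, this is immediate from \eqref{Phis}. If $y_*=0$, applying $L$ to \eqref{Phis} gives
\[
\kappa L\Phi=-|k|^2p_*\,hy+O(|\Phi|)+o(|hy|).
\]
Thus $|hy|\le C|\Psi|$, and \eqref{Phis} yields $h^2\le C|\Psi|$.

\smallskip
(b) Take $a=0$ and $\varrho=M_0$, and let $U_*$ be the corresponding spinning state. Then $d=1$ and $\tau=\tr\Lambda^{-1}-2/\kappa\ne0$. By Lemma~\ref{lem:spec}, the center manifold in $\{|M|=M_0\}$ is a $C^2$ curve. It is tangent to the vector of $\cN$ with $(y,h,p)=(0,1,-1/\kappa)$.

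The derivative of $\sE$ in this direction is $-p_*\ne0$. So $s=\sE-\sE(U_*)$ is a coordinate on the curve, and $|s|$ is comparable to $\|U-U_*\|$. By tangency, $\|Y\|_1=O(s^2)$. There is no other equilibrium nearby, so for small $s>0$
\[
0>\dot s=-\sD\ge-Cs^4 .
\]
Thus $s(t)\to0$ and $s(t)\ge ct^{-1/3}$. The upper bounds follow from (a).
\end{proof}

Our last result gives the exact range of validity of Zhukovskii-type convergence to equilibrium, and of the exponential rate in \cite[Theorem~5.3]{MPS}.

\begin{theorem}\label{th:iff}
Let $\Omega$ be a bounded Lipschitz domain and $0\le\zeta\in L_\infty(\Gamma)$.
\begin{enumerate}
\item[(a)] Every weak solution converges to an equilibrium if and only if either $\fg=\{0\}$, or $\fg=\R\se$ and neither {\rm(S)} nor {\rm(R)} holds.
\item[(b)] Every weak solution converges to an equilibrium at an exponential rate if and only if $\zeta\not\equiv0$ or $\Omega$ is not a solid of revolution.
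\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency in both parts is contained in Theorem~\ref{th:main}. Under (S) or (R) there are periodic solutions by Proposition~\ref{pro:Z}. If $\fg=\R^3$, take in \eqref{sphere} an eigenvector $w$ of $\JJ$, and $W$ not parallel to $w$; this solution is periodic as well. This proves (a).

For (b), it remains to find a solution that does not converge exponentially when $\fg=\R\se$ and (S), (R) fail. There are three cases.

\emph{Case 1: $g\ne0$.} Let $\Sigma=\{M=0\}$ and $U_*=0$. Then $U_*$ is the strict minimum of $\sE$ on $\Sigma$, and it is the only equilibrium in $\Sigma$. The linearization vanishes on the line $\cN\cap\Sigma$, so $\dim\cM\ge1$. Orbits in $\cM$ that start near $U_*$ remain near it, and they converge to $U_*$ by (a). Now apply \eqref{slow}.

\emph{Case 2: $g=0$ and $\Lambda$ is scalar.} Then $\II=\lambda=J+\kappa$, and $h$ is conserved. Let $\Sigma=\{|M|=1,\ h=J/\lambda\}$ and $U_*=(0,\se/\lambda)$. On $\Sigma$,
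\[
\kappa\beta=(M|\se)-1,\qquad 2\sE=1/\lambda+\kappa(1-\kappa/\lambda)\beta^2+\|Y\|^2 .
\]
So $U_*$ is the strict minimum of $\sE$ on $\Sigma$. It is an isolated equilibrium in $\Sigma$, because equilibria satisfy $\beta y=0$. The vectors $(0,c)$ with $c\perp\se$ are tangent to $\Sigma$ and lie in the kernel of the linearization. We conclude as in Case~1.

\emph{Case 3: $g=0$ and $\Lambda_1<\Lambda_2$.} Put $a_*=1/(J+\kappa)$. For $a>a_*$ we have $\beta<0$, and
\[
\sE(U_a)=\tfrac12\varrho^2\big(Ja^2+(1-Ja)^2/\kappa\big)
\]
is strictly increasing in $a$. By \eqref{Lambda},
\[
\tau'(a)=\frac{2J}{\kappa}-\frac{(\Lambda_2-\Lambda_1)^2}{\Lambda_1\Lambda_2}>\frac{2J}{\kappa}-\frac{J}{\Lambda_1}>0 .
\]
Hence $d(a_+)>0$ and $\tau(a_+)>0$ for some large $a_+$.

Next we choose $a_-\in(a_*,a_+)$. If $J+\kappa>\Lambda_1$, take $a_-$ slightly below $1/\Lambda_1$, so that $d(a_-)<0$. If $J+\kappa\le\Lambda_1$, then $\tau(a_*)\le a_*(1-\Lambda_2/\Lambda_1)<0$. In that case take $a_-$ slightly above $a_*$, so that $d(a_-)>0>\tau(a_-)$.

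Fix $\varrho$ so small that Lemma~\ref{lem:spec} applies at $a_\pm$. By continuity of the eigenvalues, there is $a_0\in(a_-,a_+)$ such that $\cT_{a_0}$ has an imaginary eigenvalue, while $\cT_a$ has spectrum in $[{\rm Re}\,z<0]$ for $a_0<a\le a_+$.

Let $\cM$ be the center manifold of $U_{a_0}$ in $\{|M|=\varrho\}$, so that $\dim\cM\ge2$. Let $\cO\subset\cM$ be a small closed ball about $U_{a_0}$. By Proposition~\ref{pro:Z}, all points of $Z\cap\cO$ are of the form $U_a$. Since $\sE(U_a)$ is strictly increasing, every forward or backward half-orbit in $\cO$ converges to one of them.

For $a>a_0$, the reduced equation has at $U_a$ a simple zero eigenvalue, along the curve of equilibria. Its other eigenvalues lie in $[{\rm Re}\,z<0]$. By the generalized principle of linearized stability \cite{PSZ}, $U_a$ is Lyapunov stable in $\cM$. It also has a stable manifold of positive dimension.

Let $a_j\downarrow a_0$, and take a nonconstant orbit that converges to $U_{a_j}$. This orbit leaves $\cO$ in backward time. Otherwise it would emanate from some $U_a$ with $a>a_j$, contradicting stability. So there are points $Q_j\in\partial\cO$ whose forward orbits stay in $\cO$ and converge to $U_{a_j}$. Let $Q\in\partial\cO$ be a limit point of the $Q_j$.

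The forward orbit of $Q$ stays in $\cO$ and has energy at least $\sE(U_{a_0})$. So it converges to some $U_a$ with $a\ge a_0$. If $a>a_0$, the stability of $U_a$ would force a subsequence of $(a_j)$ to converge to $a$, which is false. Hence this orbit converges to $U_{a_0}$. It is not constant, since $Q\in\partial\cO$. By \eqref{slow}, the convergence is not exponential.
\end{proof}

\end{document}
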